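\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\diam}{diam}

\title{An elementary derivation of the high-dimensional expansion\\
of the critical point for oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical point of nearest-neighbor oriented percolation on
$\Z^d\times\Z_+$ up to an error $O(d^{-5})$. The proof consists of a second
moment estimate and one step of inclusion--exclusion. It uses neither the lace
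expansion nor an infrared bound. The result corrects the third- and
fourth-order coefficients of an expansion stated by Kawamoto.
\end{abstract}

\section{Introduction}
Let $D$ be the uniform distribution on the $2d$ neighbors of the origin $o$ of
$\Z^d$, and let $p\in[0,2d]$. In oriented percolation on $\Z^d\times\Z_+$, the
bonds from $(x,n)$ to $(y,n+1)$ are independently open with probability
$pD(y-x)$. Write $\theta_p$ for the probability that an infinite open path
starts at $(o,0)$, and set
\[
p_c=\inf\{p:\theta_p>0\}.
\]
We prove the following expansion.

\begin{thm}\label{thm:main}
As $d\to\infty$,
\begin{equation}\label{eq:main}
p_c=1+(2d)^{-2}+\frac{10}{3}(2d)^{-3}+\frac{385}{24}(2d)^{-4}+O(d^{-5}).
\end{equation}
\end{thm}

The only result on percolation that we quote is the BK inequality \cite{BK85}:
the probability that several increasing events, each depending on finitely many
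bonds, occur on pairwise disjoint sets of open bonds is at most the product of
their probabilities.

\begin{rmk}[Correction of the coefficients]
Theorem~1.1 of Kawamoto \cite{K25} states \eqref{eq:main}, for the same model
and with the same error term, but with $\frac72$ and $\frac{129}{8}$ in place of
$\frac{10}{3}$ and $\frac{385}{24}$. Theorem~\ref{thm:main} therefore shows
that the statement in \cite{K25} is false as printed, and replaces it at the
same precision. The third-order discrepancy comes from a single binomial
probability, which we identify in Appendix~\ref{app}.
\end{rmk}

{\bf Earlier work on the critical point.}
For the related model on $\Z^d$ with all bonds oriented in the positive
coordinate directions, Blease \cite{B77} computed a formal series in $1/d$, and
Cox and Durrett \cite{CD83} proved bounds that identify the order of the first
correction. The lace expansion has given several terms for unoriented
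percolation \cite{HS95,HS06}, and the first correction for spread-out oriented
percolation \cite{HSa05}. The closest work to ours is \cite{K25}. It starts from
Sakai's lace expansion \cite{S01} and the infrared bound of Nguyen and Yang
\cite{NY93}, and evaluates three lace-expansion coefficients at times up to four.

{\bf The method and its sources.}
To find $p_c$ within $O(d^{-5})$, it is enough to follow the critical cluster
for $(2d)^5$ time steps. Over such a short period, crude random walk bounds
suffice. We show that the expected number of sites reached stays between $1$ and
$2$ throughout this period. Time averages of the correlation functions are then
stationary up to $O(d^{-5})$, and the stationarity equations for a few small
sets determine $p_c$.

The tools are classical. The first moment criterion goes back to Hammersley
\cite{H57}, the second moment method for oriented paths appears in \cite{CD83},
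and tree-graph bounds are due to Aizenman and Newman \cite{AN84}. Identities
between correlation functions are standard for interacting particle systems;
see \cite{Ko94}. Van der Hofstad and Slade \cite{HS06} showed on the hypercube
that a polynomially large susceptibility fixes the first terms of the expansion
of $p$, and our finite time window is in the same spirit. Other recent approaches
to high-dimensional percolation that avoid the lace expansion, aimed at
mean-field behavior, are \cite{BR26,DMPS26}.

\subsection{Organization of the paper}
Section~\ref{sec:eq} derives the correlation equations and deduces
Theorem~\ref{thm:main} from three estimates. Two of them are a priori bounds,
proved in Section~\ref{sec:prelim}. The third is the computation carried out in
Section~\ref{sec:analysis}. The appendix is not needed for the proof.

\medskip
{\bf Notations.}
\begin{itemize}
\item We put $N=2d$, $s=1/N$, $q=ps$ and $M=N^5$. The $\ell^1$ norm of
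$x\in\Z^d$ is $|x|$, and distances and diameters refer to this norm. The set of
the $N$ unit vectors $\pm e_1,\dots,\pm e_d$ is $\cN$.
\item Let $\xi_n$ be the set of $x$ such that an open path leads from $(o,0)$ to
$(x,n)$. With $*$ denoting convolution on $\Z^d$, let
\[
\tau_n(x)=\Prob_p(x\in\xi_n),\qquad t_n=t_n(p)=\sum_x\tau_n(x),\qquad
\sigma_n=\tau_n*\tau_n.
\]
Note that $\tau_n$ is even, $\tau_0=\delta_o$, $\tau_1=pD$ and $t_1=p$.
\item The Fourier transform of $f$ is $\hat f$, and $\int$ is the integral over
$[-\pi,\pi]^d$ with respect to normalized Lebesgue measure.
\item Throughout, $d$ is sufficiently large. The constants $C$, and those
implicit in $O(\cdot)$, are absolute.
\end{itemize}

\section{The correlation equations for oriented percolation}\label{sec:eq}
Our starting point is the following proposition, proved in
Section~\ref{sec:window}.

\begin{prp}\label{prp:window}
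We have $1\le t_n(p_c)\le2$ for $0\le n\le M$. In particular, $1\le p_c\le2$.
\end{prp}

For the rest of this section, $p=p_c$.

\begin{dfn}
Let $A\subset\Z^d$ be finite and nonempty.
\begin{itemize}
\item The correlation function of $A$ and its normalized time average are
\[
c_n(A)=\sum_x\Prob_p(x+A\subset\xi_n),\qquad
h(A)=\frac{\sum_{n=0}^{M-1}c_n(A)}{\sum_{n=0}^{M-1}t_n}.
\]
\item A \emph{cover} of $A$ is a set $\Gamma$ of pairs $(u,a)$, with $a\in A$ and
$|u-a|=1$, in which every $a\in A$ occurs at least once. It is \emph{simple} if
every $a$ occurs exactly once. Its \emph{weight} is $q^{|\Gamma|}$. The points
$u$ that occur are its \emph{sources}, and they form the set $U=U(\Gamma)$.
\end{itemize}
\end{dfn}

The function $h$ equals $1$ on singletons, decreases as $A$ grows, and is
invariant under translations and lattice symmetries. It vanishes unless all
distances in $A$ are even.

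\begin{lmm}\label{lmm:eq}
For every finite nonempty $A$,
\begin{equation}\label{eq:corr}
h(A)=\sum_{\Gamma\text{ cover of }A}(-1)^{|\Gamma|-|A|}q^{|\Gamma|}\,
h(U(\Gamma))+O(s^5).
\end{equation}
\end{lmm}

\begin{proof}
Given $\xi_n$, the probability that $x+A\subset\xi_{n+1}$ is
\[
\prod_{a\in A}\Big(1-\prod_{u\in a+\cN}\big(1-q\mathbf 1\{x+u\in\xi_n\}\big)\Big).
\]
Expanding, taking expectations and summing over $x$ gives
\[
c_{n+1}(A)=\sum_\Gamma(-1)^{|\Gamma|-|A|}q^{|\Gamma|}c_n(U(\Gamma)).
\]
Sum over $0\le n<M$ and divide by $\sum_{n<M}t_n\ge M$. Since
$0\le c_n(A)\le t_n\le2$ for $n\le M$, the resulting left-hand side differs from
$h(A)$ by at most $|c_M(A)-c_0(A)|/M\le2s^5$.
\end{proof}

The next lemma, proved in Section~\ref{sec:tree}, shows that few sets matter in
\eqref{eq:corr}.

\begin{lmm}\label{lmm:tree}
If $|A|\ge2$, then $h(A)\le Cs^{\min\{5,\,|A|+\diam A-2\}}$. In particular,
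$h(A)\le Cs^{\min\{5,|A|\}}$.
\end{lmm}

The covers of $\{o\}$ correspond to the nonempty subsets of $\cN$, and their
total weight is at most $(1+q)^N\le e^2$. The two lemmas therefore give
\begin{equation}\label{eq:one}
p-1=\sum_{k=2}^4(-q)^k\sum_{U\subset\cN,\ |U|=k}h(U)+O(s^5),
\end{equation}
and in particular
\begin{equation}\label{eq:rough}
p=1+O(s^2).
\end{equation}
The terms of \eqref{eq:one} are evaluated in Section~\ref{sec:analysis}, with
the following result.

\begin{prp}\label{prp:values}
Let $\alpha=h(\{o,e_1+e_2\})$ and $\beta=h(\{o,2e_1\})$. Then
\begin{align}
\alpha&=2p^2s^2+10s^3+40s^4+O(s^5),\label{eq:alpha}\\
\beta&=s^2+5s^3+O(s^4).\label{eq:beta}
\end{align}
Moreover, for $A\subset\cN$,
\begin{equation}\label{eq:h34}
h(A)=\begin{cases}
s^3+6s^4+O(s^5)&[\,|A|=3\,],\\
s^4+O(s^5)&[\,|A|=4\,].
\end{cases}
\end{equation}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
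Propositions~\ref{prp:window} and \ref{prp:values} and Lemma~\ref{lmm:tree}]
The set $\cN$ contains $N(N-2)/2$ orthogonal pairs, for which $h=\alpha$, and
$N/2$ opposite pairs, for which $h=\beta$. By \eqref{eq:rough}, we have
$\binom N3q^3=\frac16(1-3s)+O(s^2)$ and $\binom N4q^4=\frac1{24}+O(s)$. Hence
\eqref{eq:one} becomes
\begin{align}
p-1&=\frac{p^2}2\big[(1-2s)\alpha+s\beta\big]-\frac{1-3s}6(s^3+6s^4)
+\frac{s^4}{24}+O(s^5)\notag\\
&=\frac{p^2}{2}\big[2p^2s^2+7s^3+25s^4\big]-\frac{s^3}6-\frac{s^4}2
+\frac{s^4}{24}+O(s^5)\notag\\
&=p^4s^2+\frac{10}3s^3+\frac{289}{24}s^4+O(s^5).\label{eq:final}
\end{align}
Thus $p=1+s^2+O(s^3)$, so $p^4s^2=s^2+4s^4+O(s^5)$, and \eqref{eq:main} follows.
\end{proof}

\section{Preliminary estimates for the correlation functions}\label{sec:prelim}
We need three bounds on simple random walk. For $j\ge1$,
\begin{equation}\label{eq:rw}
D^{*j}(x)\le s,\qquad D^{*j}(x)\le j!\,s^{|x|},\qquad
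\|D^{*j}\|_2^2=D^{*2j}(o)\le(2j)!\,s^j.
\end{equation}
The first follows from $D\le s$. For the second, a walk to $x$ must take $|x|$
prescribed steps, and their times can be chosen in at most $j!$ ways. For the
third, the steps of a closed walk can be matched into opposite pairs, and each
given matching has this property with probability $s^j$.

Splitting a path at time $n$ gives $\tau_{n+m}\le\tau_n*\tau_m$. Hence
$t_{n+m}\le t_nt_m$, and $\tau_n\le p^jD^{*j}*\tau_{n-j}$ for $j\le n$.
Consequently, whenever $\max_{n\le M}t_n\le2$, Young's inequality and
\eqref{eq:rw} give
\begin{equation}\label{eq:l2}
\|\tau_n\|_2\le C_js^{j/2}\qquad(1\le j\le n\le M),
\end{equation}
where $C_j$ depends only on $j$.

\subsection{Proof of Proposition~\ref{prp:window}}\label{sec:window}
Each $t_n$ is a polynomial in $p$. If $t_n(p_c)<1$, then $t_n(p)<1$ for some
$p>p_c$. But then $\theta_p\le t_{kn}\le t_n^k\to0$ as $k\to\infty$, a
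contradiction. This proves the lower bound.

Suppose that the upper bound fails. By continuity, there are $p<p_c$ and
$1\le m\le M$ such that
\[
t_m=\max_{n\le M}t_n=2.
\]
Here $1\le p\le2$, because $t_1=p$ and $t_m\le p^m$. We obtain a contradiction by
showing that $\theta_p>0$. Define
\[
\mu=\tfrac14\sigma_m,\qquad S=\sum_{n=0}^m\sigma_n,\qquad
B=\sum_{k\ge0}(S*\mu^{*k}*S)(o),
\]
and note that $\mu$ is a probability distribution.

\medskip
{\bf Step 1: if $B<2$, then $\theta_p>0$.}
Let $Z_k$ count the sequences $o=x_0,x_1,\dots,x_k$ such that an open path leads
from $(x_{i-1},(i-1)m)$ to $(x_i,im)$ for each $i$. Different time blocks are
independent, so
\[
\E Z_k=2^k,\qquad 4^{-k}\E Z_k^2=\sum_wQ^k(o,w),
\]
where $Q^k$ is the $k$th power of the matrix
\[
Q(z,w)=\frac14\sum_y\Prob_p\big((o,0)\to(y,m),\ (z,0)\to(y+w,m)\big)
\]
and an arrow denotes the existence of an open path.

Choose open paths for the two connections in $Q$. Either they are disjoint, or
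they have a first and a last common vertex, at times $i\le j$. In the second
case, the two initial segments, the middle segment of one path, and the two
final segments are bond-disjoint. We apply the BK inequality and sum over $y$ and
these two vertices, to get
\begin{equation}\label{eq:Q}
Q(z,w)\le\mu(w-z)+\frac14\sum_{0\le i\le j\le m}\sigma_i(z)\,t_{j-i}\,
\sigma_{m-j}(w)\le\mu(w-z)+\frac12S(z)S(w).
\end{equation}

Insert \eqref{eq:Q} in $\sum_wQ^k(o,w)$ and expand. The term containing only
$\mu$ equals $1$. A term with $r\ge1$ factors $\frac12S(z)S(w)$, preceded
respectively by runs of $k_1,\dots,k_r\ge0$ factors $\mu$, equals
\[
2^{-r}\|S\|_1\,(\mu^{*k_1}*S)(o)\prod_{i=2}^r(S*\mu^{*k_i}*S)(o).
\]
Since $S\ge\delta_o$, it follows that
$4^{-k}\E Z_k^2\le1+\|S\|_1\sum_{r\ge1}(B/2)^r$. If $B<2$, then
$\Prob_p(\xi_{km}\ne\varnothing)\ge(\E Z_k)^2/\E Z_k^2$ is bounded away from zero
uniformly in $k$, and so $\theta_p>0$.

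\medskip
{\bf Step 2: $B\le1+Cs^{1/2}$.}
Let $K\le N$ be the number of neighbors of $x$ in $\xi_{m-1}$. By concavity in
$K$, and because $(1-q)^N\le e^{-p}\le\frac12$,
\[
\tau_m(x)=\E\big[1-(1-q)^K\big]\ge\frac{\E K}{2N}=\frac12(D*\tau_{m-1})(x).
\]
The difference between the two sides is nonnegative and has total mass
$2-\frac12t_{m-1}$. Therefore
$|\hat\tau_m|\le2-\frac12t_{m-1}(1-|\hat D|)$. As $t_{m-1}\ge t_m/p\ge1$ and
$\hat\tau_m$ is real,
\[
0\le\hat\mu=(\hat\tau_m/2)^2\le|\hat\tau_m|/2\le1-\tfrac14(1-|\hat D|).
\]
Next, $\hat S^2-1$ is the sum of $\hat\tau_i^2\hat\tau_j^2$ over $0\le i,j\le m$
with $(i,j)\ne(0,0)$. Grouping the terms by $n=\max\{i,j\}$ and using
$|\hat\tau_i|\le2$, we get
$\hat S^2-1+\hat\mu\le C\sum_{n=1}^mn|\hat\tau_n|$. By the Cauchy--Schwarz
inequality and Parseval's identity,
\begin{equation}\label{eq:B}
B-1=\int\frac{\hat S^2-1+\hat\mu}{1-\hat\mu}
\le C\Big(\int\frac1{(1-|\hat D|)^2}\Big)^{1/2}\sum_{n=1}^Mn\|\tau_n\|_2 .
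\end{equation}

The last integral is bounded uniformly in $d\ge5$. Indeed, $\hat D$ is the
average of $d$ cosines, hence the average of its five-dimensional analogues over
all choices of five coordinates. By convexity of $u\mapsto(1-|u|)^{-2}$ on
$(-1,1)$, the integral is at most its value for $d=5$. That value is finite, since
$1-|\hat D|$ has only two zeros on the torus, both nondegenerate quadratic.

Finally, use \eqref{eq:l2} with $j=1$ for $n<22$ and with $j=22$ for $n\ge22$. The
sum in \eqref{eq:B} is then at most $C(s^{1/2}+M^2s^{11})=O(s^{1/2})$. Thus $B<2$
for large $d$, and Step~1 gives the contradiction. \qed

\subsection{Proof of Lemma~\ref{lmm:tree}}\label{sec:tree}
From now on $p=p_c$, so \eqref{eq:l2} applies. By parity and monotonicity of $h$,
we may assume that $\diam A\ge2$ and $|A|\le5$.

For each vertex $(y,n)$ with $y\in\xi_n$ and $n\ge1$, choose a parent $(y',n-1)$
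with $y'\in\xi_{n-1}$ that is joined to it by an open bond. This makes the
cluster a tree. Suppose that $x+A\subset\xi_n$, and let $(u,n-\ell)$ be the most
recent common ancestor of the vertices $(x+a,n)$, $a\in A$. Then $\ell\ge1$ and
$u\in\xi_{n-\ell}$. Moreover, $(u,n-\ell)$ is connected to all these vertices,
and to two of them by bond-disjoint paths. These connections are independent of
$\xi_{n-\ell}$. Using the BK inequality and summing over $x$, $u$ and $n$, we
obtain
\[
h(A)\le\sum_{\ell=1}^{9}c_\ell(A)
+\sum_{\ell=10}^M\ \sum_{a,b\in A,\ a\ne b}\sigma_\ell(a-b).
\]
For $10\le\ell\le M$ we have $\sigma_\ell(a-b)\le\|\tau_\ell\|_2^2\le Cs^{10}$,
so the second term is $O(Ms^{10})=O(s^5)$.

For $\ell\le9$, we bound $c_\ell(A)$ by summing $q^{\#\text{bonds}}$ over $x$ and
over the possible trees formed by the ancestral lines of the vertices
$(x+a,\ell)$. Start with two points $a,b\in A$ at distance $\diam A$. Their lines
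coincide until some time $\ell-j$ and are disjoint afterwards. By \eqref{eq:rw},
the sum over $x$ and these two lines is at most
\[
\sum_{j=1}^\ell p^{\ell+j}D^{*2j}(a-b)\le Cs^{\diam A}.
\]
Each of the other $|A|-2$ lines adds a path of $i$ new bonds, with $1\le i\le9$,
from one of at most $40$ vertices already in the tree to a prescribed endpoint.
Since $p^iD^{*i}\le2^9s$, each gives a factor at most $Cs$. Hence
$c_\ell(A)\le Cs^{|A|+\diam A-2}$. \qed

\section{Analysis of $h(A)$}\label{sec:analysis}
We now prove Proposition~\ref{prp:values} by listing the terms of
\eqref{eq:corr}. We use \eqref{eq:rough} and Lemma~\ref{lmm:tree} freely. A
family of covers is called \emph{negligible} if the sum of $q^{|\Gamma|}h(U)$
over it is $O(s^5)$.

\begin{lmm}\label{lmm:neg}
Suppose that $|A|\le4$ and that $A$ lies in the span of four coordinate axes.
Among the covers of $A$ with $|U|\ge3$, the following are negligible:
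\begin{itemize}
\item[\rm(a)] those with $\diam U>2$;
\item[\rm(b)] those with $|A|+|U|\ge6$.
\end{itemize}
\end{lmm}

\begin{proof}
Every cover contains a simple cover, and the covers containing a given simple
cover have total weight at most
\begin{equation}\label{eq:weight}
q^{|A|}(1+q)^{N|A|}=O(s^{|A|}).
\end{equation}
There are $N^{|A|}$ simple covers, so all covers together have weight $O(1)$. In
case (a), $h(U)=O(s^5)$ by parity and Lemma~\ref{lmm:tree}, which proves the
claim.

For (b), we may now assume that $\diam U\le2$. Write a simple cover as
$\{(a+f_a,a):a\in A\}$ with $f_a\in\cN$. If $f_a\ne f_b$ and both are orthogonal
to the four axes, then the corresponding sources are at distance $|a-b|+2>2$.
Hence at most $9^{|A|}N$ simple covers have $\diam U\le2$. By \eqref{eq:weight},
the covers with $\diam U\le2$ have total weight $O(s^{|A|-1})$. Since
$h(U)=O(s^{\min\{5,|U|\}})$, (b) follows.
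\end{proof}

We also use two facts about the lattice. The common neighbors of distinct
$a,b\in\cN$ are $o$ and $a+b$, which coincide when $b=-a$. If $|u-c|=3$, then at
most three neighbors of $c$ are at distance $2$ from $u$, and the others are at
distance $4$.

\subsection{The case where $A$ has three or four points}
Let $A\subset\cN$ with $|A|\in\{3,4\}$. The only common neighbor of all the points
of $A$ is $o$. So exactly one cover has $|U|=1$, and it contributes $q^{|A|}$.
The covers with $|U|\ge3$ are negligible by Lemma~\ref{lmm:neg}(b).

If $|U|=2$, one source is a common neighbor of two points of $A$, so there are
$O(N)$ such covers. Those with $|\Gamma|\ge4$ contribute
$O(Ns^4\cdot s^2)=O(s^5)$. This leaves only $A=\{a,b,c\}$ and
\[
\Gamma=\{(u,a),(u,b),(v,c)\},\qquad v\ne u,
\]
with three choices for the point $c$. If $u\ne o$, then $u=a+b$ and $|u-c|=3$, so
the sum over $v$ is $q^3\,O(s^2+Ns^4)=O(s^5)$. If $u=o$, the sum over $v$ is
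$q^3[(N-2)\alpha+\beta]=s^2\alpha+O(s^5)$. We conclude that
\begin{equation}\label{eq:three}
h(A)=\begin{cases}
s^3+3s^2\alpha+O(s^5)&[\,|A|=3\,],\\
s^4+O(s^5)&[\,|A|=4\,].
\end{cases}
\end{equation}

\subsection{The case where $A$ has two points}
Put $g(x)=h(\{o,x\})$, so that $g(o)=1$, and let
$\gamma=g(e_1+e_2+e_3+e_4)$. We apply \eqref{eq:corr} to $A=\{o,x\}$ for the three
points $x$ that define $\alpha$, $\beta$ and $\gamma$.

\medskip
{\bf Simple covers.}
These contribute $q^2\sum_{e,e'\in\cN}g(x+e+e')$. The table counts the ordered
pairs $(e,e')$ according to the value of $y=x+e+e'$, up to lattice symmetries.
\[
\begin{array}{c|cccc}
x&y=o&y\sim e_1+e_2&y\sim2e_1&|y|=4\\ \hline
e_1+e_2&2&5N-14&4&N^2+O(N)\\
2e_1&1&2N-4&N&O(N^2)\\
e_1+e_2+e_3+e_4&0&12&0&O(N)
\end{array}
\]
For the entry $5N-14$, there are $N$ pairs with $y=x$, there are $4(N-4)$ pairs
that replace $e_1$ or $e_2$ by a unit vector on a new axis, and there are $2$ that
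reverse $e_1$ or $e_2$. In the last entry of the first row, $(N-4)(N-6)$ pairs have
$g(y)=\gamma$. Recall that $g(y)=O(s^4)$ if $|y|=4$. The pairs not listed have
$|y|=6$ and $g(y)=O(s^5)$.

\medskip
{\bf Other covers, for $x=e_1+e_2+e_3+e_4$.}
Here $o$ and $x$ have no common neighbor, so a non-simple cover has $|U|\ge3$. By
Lemma~\ref{lmm:neg}(a), we may assume that it contains one of the $12$ simple
covers with $|y|=2$. By \eqref{eq:weight}, these covers contribute
$O(s^2\cdot s^3)$ and are negligible.

\medskip
{\bf Other covers, for $|x|=2$.}
By Lemma~\ref{lmm:neg}(b), we may assume that $|U|\in\{2,3\}$. Exactly
$|\Gamma|-|U|$ sources are paired with both $o$ and $x$, and these two points have
at most two common neighbors. So for given $|U|$ and $|\Gamma|$ there are
$O(N^{2|U|-|\Gamma|})$ covers, which contribute $O(s^{2|\Gamma|-|U|})$. This is
negligible if $|\Gamma|\ge4$.

Up to exchanging the roles of $o$ and $x$, which gives a factor $2$, it remains
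to consider
\[
\Gamma=\{(u,o),(u',o),(v,x)\},\qquad u\ne u'.
\]
If $|v|=3$, then $|U|=3$, and only $O(N)$ of these covers have $\diam U=2$. They
contribute $O(Ns^3\cdot s^3)=O(s^5)$, and the others are negligible by
Lemma~\ref{lmm:neg}(a).

Otherwise $v$ is one of the $\kappa$ common neighbors of $o$ and $x$, where
$\kappa=2$ for $x=e_1+e_2$ and $\kappa=1$ for $x=2e_1$. In this case
$U\subset\cN$. We separate the pairs $\{u,u'\}$ that contain $v$ from those that do
not, and apply \eqref{eq:three} to the latter. The contribution is
\[
-2\kappa q^3\Big[(N-2)\alpha+\beta+\binom{N-1}2\big(s^3+O(s^4)\big)\Big]
=-\kappa(2s^2\alpha+s^4)+O(s^5).
\]

\begin{proof}[Proof of Proposition~\ref{prp:values}]
Adding the contributions above, we obtain
\begin{align*}
\alpha&=2p^2s^2+(5s-14s^2)\alpha+4s^2\beta+\gamma-(4s^2\alpha+2s^4)+O(s^5),\\
\beta&=s^2+2s\alpha+s\beta+O(s^4),\\
\gamma&=12s^2\alpha+O(s^5).
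\end{align*}
Since $\alpha,\beta=O(s^2)$, these equations first give $\alpha=2s^2+O(s^3)$ and
$\beta=s^2+O(s^3)$. Together with \eqref{eq:three}, this proves \eqref{eq:h34}.
Substituting back gives
\[
\alpha=2s^2+10s^3+O(s^4),\qquad\beta=s^2+5s^3+O(s^4),\qquad\gamma=24s^4+O(s^5),
\]
which proves \eqref{eq:beta}. One more substitution yields
\[
\alpha=2p^2s^2+10s^3+(50-28+4+24-10)s^4+O(s^5),
\]
and this is \eqref{eq:alpha}.
\end{proof}

\appendix
\section{Comparison with the earlier coefficients}\label{app}

{\bf The third-order coefficient.}
In \cite{K25}, the critical point is computed from the identity
$p_c=1-p_c\sum_{x,n}\Pi_{p_c}(x,n)$. One term of this sum is the probability
$\Pi^{(0)}_{p_c}(o,2)$ that two bond-disjoint open paths lead from $(o,0)$ to
$(o,2)$. There are exactly $N$ paths between these vertices, and they are pairwise
bond-disjoint. Hence, by \eqref{eq:rough},
\begin{align*}
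\Pi^{(0)}_{p_c}(o,2)=\Prob\big(\mathrm{Bin}(N,q^2)\ge2\big)
&=\binom N2q^4-2\binom N3q^6+O(s^4)\\
&=\frac12s^2-\frac56s^3+O(s^4).
\end{align*}
Proposition~4.1 of \cite{K25} gives $\frac12s^2-s^3+O(s^4)$ instead. Correcting
this value changes the third-order coefficient of $p_c$ from $\frac72$ to
$\frac72-\frac16=\frac{10}3$, in agreement with Theorem~\ref{thm:main}. We do not
trace the fourth-order discrepancy term by term.

\medskip
{\bf A formal check of both coefficients.}
The following independent calculation has no error control and is not part of the
proof. By inclusion--exclusion, $\sum_nt_n$ is formally the sum of
$(-1)^{b-v+1}q^b$ over unions of paths from $(o,0)$ to a common endpoint, where $b$
and $v$ count bonds and vertices \cite{AE77}. Factorizing at cut vertices suggests
that $p_c-1$ is the sum of $(-1)^{b-v}q^b$ over the $2$-connected such graphs.
Through order $s^4$, their contributions are as follows.
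\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{duration}&2&3&4\\ \hline
\text{single cycles}&p^4s^2-\frac32s^3&5s^3-\frac{39}2s^4&37s^4\\
\text{other graphs}&-\frac16s^3+\frac{13}{24}s^4&-6s^4&0
\end{array}
\]
The entries add up to $p^4s^2+\frac{10}3s^3+\frac{289}{24}s^4$, as in
\eqref{eq:final}.

\begin{thebibliography}{99}
\bibitem{AN84} M. Aizenman and C.M. Newman.
Tree graph inequalities and critical behavior in percolation models.
\emph{J. Stat. Phys.}, \textbf{36} (1984): 107--143.

\bibitem{AE77} D.K. Arrowsmith and J.W. Essam.
Percolation theory on directed graphs.
\emph{J. Math. Phys.}, \textbf{18} (1977): 235--238.

\bibitem{BK85} J. van den Berg and H. Kesten.
Inequalities with applications to percolation and reliability.
\emph{J. Appl. Probab.}, \textbf{22} (1985): 556--569.

\bibitem{BR26} A. Blanc-Renaudie.
Markovian renormalisation for percolation in high-dimension: Semi-decidability of
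mean field behavior. arXiv:2609.20764 (2026).

\bibitem{B77} J. Blease.
Directed-bond percolation on hypercubic lattices.
\emph{J. Phys. C}, \textbf{10} (1977): 925--936.

\bibitem{CD83} J.T. Cox and R. Durrett.
Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas.
\emph{Math. Proc. Cambridge Philos. Soc.}, \textbf{93} (1983): 151--162.

\bibitem{DMPS26} H. Duminil-Copin, A. Markar, R. Panis and G. Slade.
A random walk approach to high-dimensional critical phenomena.
arXiv:2605.21438 (2026).

\bibitem{H57} J.M. Hammersley.
Percolation processes: lower bounds for the critical probability.
\emph{Ann. Math. Statist.}, \textbf{28} (1957): 790--795.

\bibitem{HS95} T. Hara and G. Slade.
The self-avoiding-walk and percolation critical points in high dimensions.
\emph{Combin. Probab. Comput.}, \textbf{4} (1995): 197--215.

\bibitem{HSa05} R. van der Hofstad and A. Sakai.
Critical points for spread-out self-avoiding walk, percolation and the contact
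process above the upper critical dimensions.
\emph{Probab. Theory Relat. Fields}, \textbf{132} (2005): 438--470.

\bibitem{HS06} R. van der Hofstad and G. Slade.
Expansion in $n^{-1}$ for percolation critical values on the $n$-cube and $\Z^n$:
the first three terms.
\emph{Combin. Probab. Comput.}, \textbf{15} (2006): 695--713.

\bibitem{K25} N. Kawamoto.
Asymptotic expansion of the critical point for oriented percolation in high
dimensions. arXiv:2508.12299 (August 2025).

\bibitem{Ko94} N. Konno.
\emph{Phase Transitions of Interacting Particle Systems}.
World Scientific, Singapore (1994).

\bibitem{NY93} B.G. Nguyen and W.-S. Yang.
Triangle condition for oriented percolation in high dimensions.
\emph{Ann. Probab.}, \textbf{21} (1993): 1809--1844.

\bibitem{S01} A. Sakai.
Mean-field critical behavior for the contact process.
\emph{J. Stat. Phys.}, \textbf{104} (2001): 111--143.
\end{thebibliography}
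\end{document}
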